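# Blow-up at singular sources for the stationary Keller–Segel equation on surfaces with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou, Bartsch and Hu constructed Keller–Segel steady states that blow up away from the zeros of the potential, and left blow-up at the zeros open. We construct solutions that blow up simultaneously at regular points and at singular sources, including sources of integer order. For β > 0 we determine exactly which sources are blow-up points: all of them, except boundary sources of order one at which a curvature quantity κ is negative. At a boundary source of order one with κ > 0, our solutions blow up non-simply.

## 1. Introduction and results

Let $(\Sigma,g)$ be a compact connected Riemann surface of area one, with smooth nonempty boundary, and let $\beta\ge0$. Let $V\in L^p(\Sigma)$, for some $p>1$, be positive and $C^1$ outside a finite set $Q$. We consider
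$$-\Delta_gu+\beta u=f-\lambda,\qquad f=\frac{\lambda Ve^u}{\int_\Sigma Ve^u},\qquad \partial_\nu u=0,\qquad \int_\Sigma u=0.\tag{1}$$

Put $\varrho=8\pi$ in the interior and $\varrho=4\pi$ on $\partial\Sigma$. Let $G$ be the mean-zero Neumann Green function, so that $(-\Delta_g+\beta)G(\cdot,\xi)=\delta_\xi-1$. Let $R^g(\xi)=\lim_{x\to\xi}\big(G(x,\xi)+\frac4{\varrho(\xi)}\log d_g(x,\xi)\big)$. On configurations $\xi$ of distinct points of $\Sigma\setminus Q$, with $k$ in the interior and $l$ on the boundary, define
$$\mathcal F^V_{k,l}(\xi)=\sum_i\varrho(\xi_i)^2R^g(\xi_i)+\sum_{i\ne j}\varrho(\xi_i)\varrho(\xi_j)G(\xi_i,\xi_j)+2\sum_i\varrho(\xi_i)\log V(\xi_i).$$
A compact critical set $K$ is *$C^1$-stable* if, for each closed neighbourhood of $K$, every sufficiently $C^1$-close function has a critical point in that neighbourhood.

### Known results

- Ahmedou, Bartsch and Hu [1] proved that each $C^1$-stable critical set of $\mathcal F^V_{k,l}$ yields blow-up solutions with $\lambda\to4\pi(2k+l)$. Their blow-up points avoid $Q$, and they pose blow-up at a zero of $V$ as an open problem.
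- For $\beta=0$, Ahmedou, Hu and Zhu [2] obtained blow-up at sources of non-integer order; see Esposito [8] for the Dirichlet problem. When regular blow-up points are also present, [2] requires the orders to be less than 1. Integer orders are left open there.
- At integer orders, blow-up can be non-simple [11]. For the Dirichlet problem on a disc with one source at the centre, D'Aprile, Wei and Zhang [4, 5] construct simple blow-up under conditions on the derivatives of the potential. For order one and a nondegenerate Hessian, their condition is also necessary. They obtain non-simple blow-up for special potentials [3] and for potentials that vary along the sequence [5].

### New results

A *chart* at a point is a conformal coordinate $z=z_1+iz_2$ centred there, onto a disc or an upper half-disc. We write $g=e^\varphi|dz|^2$. Call $q\in Q$ a *source of order* $\alpha=\alpha_q\in(-1,\infty)\setminus\{0\}$ if, in a chart with $\varphi(0)=0$,
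$$e^\varphi V=|z|^{2\alpha}\exp\big(h(z)+\gamma|z|^2\log|z|\big),\qquad h\in C^2,\quad\gamma\in\{0,\alpha\beta/2\}.\tag{2}$$
The case $\gamma=0$ covers $|z|^{2\alpha}$ times a smooth positive function. The case $\gamma=\alpha\beta/2$ covers the problems with Dirac sources in [1, 2], where $V=\tilde V\exp\big(-\frac12\sum_q\alpha_q\varrho(q)G(\cdot,q)\big)$ with $\tilde V$ smooth and positive (see after Lemma 4).

Set $\omega=(1+\alpha)\beta-\gamma$, which is positive when $\beta>0$. Set $\kappa=0$ at interior sources. At boundary sources set
$$\kappa=\partial_2h(0)=-(\partial_\nu\log V+2k_g)(q),$$
where $k_g$ is the geodesic curvature and the value at $q$ is the limit along $\partial\Sigma$.

For a set $S$ of sources and $k,l\ge0$, put
$$V_S=V\exp\sum_{q\in S}(1+\alpha_q)\varrho(q)G(\cdot,q),\qquad\mathcal F=\mathcal F^{V_S}_{k,l},\qquad\lambda_*=4\pi(2k+l)+\sum_{q\in S}(1+\alpha_q)\varrho(q).$$
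With $\mathbb N=\{1,2,\dots\}$, call a source *admissible* if it has one of the following types.

| Type | Conditions |
|---|---|
| 0 | $\alpha\notin\mathbb N$ |
| I | $\alpha\in\mathbb N$, $\beta>0$, $\kappa=0$ |
| II | $\alpha\in\mathbb N$, $\alpha\ge2$, $\kappa\ne0$ |
| III | $\alpha\in\mathbb N$, $\alpha\ge2$, $\beta=0$, $q$ interior, $\Delta h(0)+\lambda_*\ne0$ |
| split | $\alpha=1$, $\beta>0$, $\kappa>0$ |

**Theorem 1.** Let $S$ be a set of admissible sources, let $\lambda_*>0$, and let $K$ be a $C^1$-stable critical set of $\mathcal F$. If $S$ contains a split source, assume that $K$ is isolated and that $\nabla\mathcal F$ has nonzero degree around it. If $k=l=0$, no assumption on $\mathcal F$ is made.

Then for all small $\varepsilon>0$, problem (1) has a solution with $f_\varepsilon=\varepsilon^2Ve^{u_\varepsilon}$ and $\lambda_\varepsilon\to\lambda_*$, such that
$$f_\varepsilon-\sum_{q\in S}(1+\alpha_q)\varrho(q)\delta_q-\sum_i\varrho(\xi_i^\varepsilon)\delta_{\xi_i^\varepsilon}\rightharpoonup0,\qquad\operatorname{dist}(\xi^\varepsilon,K)\to0.$$
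At a non-split source the blow-up is simple, meaning that $|z|^2f_\varepsilon$ stays bounded. At a split source it is non-simple: there are two boundary bubbles at $z=\pm d(1+o(1))$, with $d\asymp(\varepsilon/|\log\varepsilon|)^{1/3}$, each of width $\asymp\varepsilon/d\ll d$.

**Theorem 2.** Let $\beta>0$, and let $q$ be a boundary source with $\alpha=1$ and $\kappa<0$. Then every solution of (1) with $0<\lambda\le\Lambda$ satisfies
$$\int_\Sigma f\,|\log d_g(\cdot,q)|\le C(\Lambda).$$

Call $q$ a *blow-up point* if, along some sequence of solutions with $\lambda$ positive and bounded, $f$ converges to a measure with an atom at $q$.

**Corollary 3.**

(a) Let $\beta>0$. A source fails to be a blow-up point if and only if it lies on $\partial\Sigma$, has order one, and satisfies $(\partial_\nu\log V+2k_g)(q)>0$.

(b) Suppose every point of $Q$ is a source of type 0, I or II. Then for all $k,l\ge0$ with $\lambda_*>0$ there are solutions blowing up exactly at $Q$, at $k$ further interior points and at $l$ further boundary points. No stability hypothesis is needed.

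The case $S=\emptyset$ of Theorem 1 is the main theorem of [1]. The case of $\beta=0$ and type 0 gives the existence results of [2] without the bound on the orders. We do not treat the remaining integer cases for $\beta=0$, nor blow-up at zeros that are not of the form (2). Such zeros are allowed in $Q\setminus S$.

The construction is a variant of the Lyapunov–Schmidt reductions in [7, 9], followed by a separate analysis of each source at its own scale. We also use Pohozaev identities, symmetrized as in [12]. The singular vector field $1/z$ was used in such identities in [4].

## 2. Local identities and the proof of Theorem 2

Write $\mathcal Gf=\int_\Sigma G(\cdot,x)f(x)\,dv_g(x)$ and $\Gamma\sigma=\frac1{2\pi}\log\frac1{|\cdot|}*\sigma$. Charts are defined on $B_{4r}$ for a small fixed $r\le1/4$, and contain no point of $Q$ except possibly the centre. **In boundary charts, all functions and measures are extended evenly in $z_2$.** Integrals with no indicated domain are planar Lebesgue integrals.

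Fix a smooth $\chi_0\ge0$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and let $\chi(z)=\chi_0(4|z|/r)$.

Consider a chart centred at a source, or at a point outside $Q$, in which case $\alpha=0$. Given $f$, set
$$\sigma=1_{B_r}e^\varphi f,\qquad v=\mathcal Gf-\Gamma\sigma,\qquad H=v+\log(|z|^{-2\alpha}e^\varphi V).\tag{3}$$
In this section, constants depend on $f$ only through a bound for its total variation.

**Lemma 4.** Let $f$ be a complex measure and let $\Phi(z)=\frac1{8\pi}|z|^2(1-\log|z|)$. On $B_{r/2}$, the function $v$ is bounded in $C^{1,1/2}$, and $v-\beta\Phi*(e^\varphi\sigma)$ is bounded in $C^{2,1/2}$. At a source,
$$\nabla H(z)=A+\kappa\operatorname{sgn}(z_2)e_2+w(|z|)\,z+O(|z|),\tag{4}$$
where $A$ is a bounded constant vector, $A_2=0$ in the boundary case, and
$$w(s)=\frac\beta{4\pi}\int\log\frac1{s+|\zeta|}\,\sigma(\zeta)\,d\zeta-2\gamma\log\frac1s=O\Big(\log\frac1s\Big).$$

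*Proof.* In $B_r$ we have $\Delta v=e^\varphi(\beta\mathcal Gf+\int_\Sigma f)$. Both $\mathcal Gf$ and $\Gamma\sigma$ are bounded in $L^4$, so interior estimates give the first claim. Since $\Delta\Phi=\frac1{2\pi}\log\frac1{|z|}$,
$$\Delta\big(v-\beta\Phi*(e^\varphi\sigma)\big)=e^\varphi\Big(\beta v+\int_\Sigma f\Big)+\beta\big[e^\varphi\Gamma\sigma-\Gamma(e^\varphi\sigma)\big].$$
The extended $\varphi$ is Lipschitz, so the kernel of the bracket has $z$-gradient $O(1+|\log|z-\zeta||)$. The bracket is therefore bounded in $W^{1,4}\subset C^{0,1/2}$, and Schauder estimates give the second claim.

Next, $\nabla\Phi(z)=\frac z{4\pi}(\frac12-\log|z|)$. With $s=|z|+|\zeta|$ we have
$$(z-\zeta)\log\frac s{|z-\zeta|}+\zeta\log\frac s{|\zeta|}=O(|z|).$$
Indeed, if $|z|\ge|\zeta|/2$ then each term is $O(s)=O(|z|)$, and otherwise the mean value theorem applies. Hence
$$\nabla\Phi(z-\zeta)-\nabla\Phi(-\zeta)=\frac z{4\pi}\log\frac1s+O(|z|).$$
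Also $(e^{\varphi(\zeta)}-1)\log s$ is bounded. This gives the expansion of $\nabla v$. Adding the gradient of $h+\gamma|z|^2\log|z|$ gives (4). ∎

Taking $f=\delta_\zeta$ shows that near the centre of a chart
$$G(z,\zeta)=\tfrac1{2\pi}\log\tfrac1{|z-\zeta|}\ \Big[+\tfrac1{2\pi}\log\tfrac1{|z-\bar\zeta|}\Big]+\mathcal R(z,\zeta).\tag{5}$$
The bracketed term occurs in boundary charts. The function $\mathcal R$ is symmetric and uniformly $C^{1,1/2}$ in each variable, hence $C^1$. Taking $f=\delta_q$ shows that $-\frac12\varrho(q)G(z,q)-(2+\frac\beta2|z|^2)\log|z|$ is $C^2$. This justifies (2) for Dirac sources.

Now let $\alpha\in\{0,1\}$, and let $f>0$ solve $f=\varepsilon^2Ve^{\mathcal Gf+\Psi}$, where in the chart $\Psi$ is smooth. Then $\sigma=\varepsilon^2|z|^{2\alpha}e^{\Gamma\sigma+H+\Psi}$ in $B_r$. Let $X$ be a smooth vector field supported in $\overline B_{r/2}$, written as a complex function, and put $P(X)=\int\sigma X\cdot\nabla\Psi$. Expanding $\int\operatorname{div}(\sigma X)=0$ and symmetrizing the term containing $\nabla\Gamma\sigma$ gives
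$$P(X)+\int\sigma\Big(\frac{\operatorname{div}(|z|^{2\alpha}X)}{|z|^{2\alpha}}+X\cdot\nabla H\Big)=\frac1{4\pi}\iint\operatorname{Re}\frac{X(z)-X(\zeta)}{z-\zeta}\,\sigma(z)\sigma(\zeta).\tag{6}$$
If $\alpha=1$, this also holds for $X=\chi/z$, because $\sigma X$ is still Lipschitz.

**Lemma 5.** At a boundary source of order one, put
$$Y=\int\sigma\frac{z_1}{|z|^2},\qquad\Theta=\int\sigma\,\frac{\kappa|z_2|-w(|z|)(z_1^2-z_2^2)}{|z|^2}.$$
Then
$$Y_0:=Y+\tfrac12P(\chi)=O(1),\qquad\hat P:=P(\chi/z)-\Big(\frac{Y+Y_0}{8\pi}+\frac{A_1}2\Big)P(\chi)=\Theta+O(1).$$

*Proof.* The first claim is (6) with $X=\chi$.

For $X=\chi/z$, the field $|z|^2X=\chi\bar z$ is divergence free near 0. The kernel in (6) is $-\operatorname{Re}\frac1{z\zeta}+O(1)$, because $(\chi-1)/z$ is Lipschitz. By evenness, $\int\sigma/z=Y$. Thus (4) and (6) give
$$P(\chi/z)=-\frac{Y^2}{4\pi}-A_1Y+\Theta+O(1).$$
Since $P(\chi)=2(Y_0-Y)$, it follows that $\hat P=-Y_0^2/4\pi-A_1Y_0+\Theta+O(1)$. ∎

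**Proof of Theorem 2.** A solution of (1) satisfies $f=\varepsilon^2Ve^{\mathcal Gf}$ for some $\varepsilon>0$. So $\Psi=0$, and Lemma 5 gives $\Theta=O(1)$. Since $\kappa<0$,
$$-\Theta=\int\sigma w+\int\sigma\frac{|z_2|}{|z|^2}\big(|\kappa|-2w|z_2|\big).$$
As $w(s)=O(\log\frac1s)$, the factor multiplying $\sigma$ in the last integral is nonnegative in a fixed neighbourhood of 0 and bounded elsewhere. Hence $\int\sigma w\le C$.

Let $m(s)=\int_{B_s}\sigma$. By Fubini's theorem and $|z|+|\zeta|\asymp\max(|z|,|\zeta|)$, this inequality becomes
$$\int_0^r\Big(\frac\beta{4\pi}m(s)^2-2\gamma m(s)\Big)\frac{ds}s\le C.\tag{7}$$

Now apply (6) with $X=z\chi_0(|z|/s)$, for $s\le r/4$. The kernel equals 1 on $B_s\times B_s$ and is $O(s/\max(|z|,|\zeta|))$ elsewhere. Therefore
$$\Big|4m(s)-\frac{m(s)^2}{4\pi}\Big|\le Cs+C\int_{|z|>s}\frac s{|z|}\,\sigma .$$
The right side has bounded integral against $ds/s$. So (7) yields $(4\beta-2\gamma)\int_0^rm(s)\,ds/s\le C$. Here $4\beta-2\gamma=2\omega>0$ and $\int_0^rm(s)\,ds/s=\int\sigma\log(r/|z|)$, which proves the theorem. ∎

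## 3. The limit bubbles

Fix $\alpha>-1$, possibly zero, and put $N=1+\alpha$. If $\alpha$ is not an integer, let $n=0$. Otherwise let $n=2$ at interior points and $n=1$ at boundary points. For $b\in\mathbb R^n$, with missing components equal to zero, define
$$U_{\mu,b}(y)=\frac{8N^2\mu^2|y|^{2\alpha}}{(\mu^2+|y^N-b|^2)^2}.$$
These densities satisfy
$$\int U=8\pi N,\qquad\Gamma U=-2\log(\mu^2+|y^N-b|^2),\qquad U=8N^2\mu^2|y|^{2\alpha}e^{\Gamma U}.\tag{8}$$

Let $b_*=\tan\frac\pi{2\alpha}$ for type II with $\alpha$ odd, and $b_*=0$ in all other cases. We let $(\mu,b)$ range over a small *complex* neighbourhood of $(1,b_*)$, reading $|y^N-b|^2$ as a polynomial in the components of $b$. The identities (8) persist by analytic continuation.

Put $Z_0=\frac\mu2\partial_\mu\log U$ and $Z=(Z_1,\dots,Z_n)=\nabla_b\log U$. Then $Z=O((1+|y|)^{-N})$. Differentiating (8) gives
$$\Gamma(UZ_0)=Z_0-1,\qquad\Gamma(UZ)=Z,\qquad\int UZ_0=0,\qquad\int UZ=0.\tag{9}$$
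Define the fixed, smooth, compactly supported functions
$$T=(T_1,\dots,T_n)=\chi_0(|y^N-b_*|)\,Z\big|_{(1,b_*)}.$$
The matrix $M=(\int UZ_aT_{a'})$ is positive definite at $(1,b_*)$, and so it is invertible nearby. Let $\|\cdot\|_*$ be the norm of $L^2(U_{1,0}\,dy)$. At boundary points we use only functions even in $y_2$.

**Lemma 6.** Suppose that $\phi-\Gamma(U\phi)=t+c\cdot T+e$, where $\|\phi\|_*<\infty$ and $t,c$ are constants. Then
$$Mc=-\int UZe,\qquad|c|+\Big|\int U\phi\Big|\le C\|e\|_*,\qquad\|\phi\|_*\le C\Big(\|e\|_*+|t|+\Big|\int U\phi T\Big|\Big).$$

*Proof.* Multiply by $UZ$ and by $UZ_0$, integrate, and use (9) and the symmetry of $\Gamma$. This gives the first identity and $\int U\phi=\int UZ_0(c\cdot T+e)$. The second claim follows.

The operator $\phi\mapsto\Gamma(U\phi)$ is Hilbert–Schmidt and depends continuously on $(\mu,b)$. For the third claim it thus suffices to show, at $(1,b_*)$, that $\phi=\Gamma(U\phi)$ and $\int U\phi T=0$ force $\phi=0$.

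By Cauchy–Schwarz, $|\phi|\le C\log(2+|y|)$. By the second claim, $\int U\phi=0$. So $\phi$ is bounded, tends to 0 at infinity, and solves $\Delta\phi+U\phi=0$.

Every bounded solution of this equation is a combination of $Z_0$ and, when $\alpha$ is an integer, $Z_1$ and $Z_2$. For $\alpha\in\mathbb N$ this is the theorem of [6]. Otherwise $b_*=0$ and we separate variables. In the Fourier mode $j\ge0$, with $s=\log|y|$, the solution bounded at the origin is $e^{js}(j-N\tanh Ns)$. It is bounded at infinity only if $j\in\{0,N\}$.

Now $Z_0\to1$ at infinity, and $Z_2$ is odd in $y_2$. Hence $\phi\in\operatorname{span}(Z_1,\dots,Z_n)$. Invertibility of $M$ gives $\phi=0$. ∎

**Lemma 7.** Let $I(b)=\int|y|^2U_{1,b}$ for types I and III, and $I(b)=\int|y_2|U_{1,b}$ for type II. Then $b_*$ is a nondegenerate critical point of $I$.

*Proof.* In the first case, $I(b)=8N\int|\zeta|^{2/N}(1+|\zeta-b|^2)^{-2}d\zeta$. As a function of $b\in\mathbb R^2$ this is smooth and radial. Its Laplacian is positive because $\Delta|\zeta|^{2/N}>0$. So 0 is a nondegenerate minimum, also after restriction to $b_2=0$.

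In the second case, $UZ_1=-\Delta Z_1$, and integration by parts gives
$$I'(b)=-2\int_{\mathbb R}Z_1(x)\,dx=-8\operatorname{Re}\int_{\mathbb R}\frac{dx}{x^N-(b+i)}.$$
Write $b=\cot\vartheta$ with $0<\vartheta<\pi$, and let $j_0=\lfloor\alpha/2\rfloor$. The poles in the upper half-plane are $|b+i|^{1/N}e^{i(\vartheta+2\pi j)/N}$ for $0\le j\le j_0$. Summing the residues,
$$I'(b)=\frac{16\pi}N\,\frac{\sin(\pi(j_0+1)/N)}{\sin(\pi/N)}\,|b+i|^{-\alpha/N}\sin\frac{\pi j_0-\alpha\vartheta}N.$$
For $\alpha\ge2$ this has a simple zero at $\vartheta=\pi j_0/\alpha$, that is, at $b=b_*$. ∎

## 4. The reduction

Let $\xi$ range over a compact neighbourhood $\mathcal U$ of $K$ with smooth boundary; $\mathcal U$ is a point if $k=l=0$. All estimates below are uniform in the parameters. The letter $\theta$ denotes a positive exponent that may decrease from line to line.

### Charts

Every open Riemann surface admits a holomorphic immersion into $\mathbb C$ [10], and we fix one for the interior of $\Sigma$. Each boundary circle has a collar conformal to a flat cylinder. At the points $\xi_i$ we use translates of these coordinates, so moving $\xi_i$ translates its chart. We take the charts at the points of $S\cup\{\xi_i\}$ to be disjoint.

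In each of these charts, with $N=1+\alpha$ for the centre, put
$$H_0=\log\big(|z|^{2N+2}e^\varphi V_S\big)+\sum_i\varrho(\xi_i)G(\cdot,\xi_i).$$
The logarithmic singularities cancel. By (5), $R^g(\xi_i)=\mathcal R(0,0)+2\varphi(0)/\varrho(\xi_i)$. So the symmetry of $\mathcal R$ gives, in the chart at $\xi_i$,
$$\partial_{\xi_{i,a}}\mathcal F=2\varrho(\xi_i)\,\partial_aH_0(0),\qquad1\le a\le n.\tag{10}$$

At a source of type III, the change of chart $z=\tilde z+t\tilde z^2$, $t\in\mathbb C$, preserves (2) and $\Delta h(0)$. It changes the linear part of $H_0$ by $-2\alpha\operatorname{Re}(t\tilde z)$. We choose $t$, smoothly in $\xi$, so that $\nabla H_0(0)=0$.

### The approximate solution

At a split source put
$$\tau=\big(e^{H_0(0)}/8\big)^{1/2},\qquad d^3=\frac{3\kappa\tau}{8\omega}\,\frac\varepsilon{|\log\varepsilon|},\qquad x_\pm=\pm s_\pm d,\quad s_\pm\in[\tfrac12,2].\tag{11}$$
The *sites* $p_j$ are the points $\xi_i$, the non-split sources in $S$, and the two boundary points $x_\pm$ for each split source. Sites that are not sources have $\alpha_j=0$ and $b_j=0$. The free parameters are $\xi$, the numbers $s_\pm$, and the $b_j$ near $b_*$ at sources of types I–III.

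Let $x_j\in\{0,x_\pm\}$ be the coordinate of $p_j$, and let $m_j=N_j\varrho(p_j)$. Define $W_0$ and the widths $\delta_j$ by
$$W_0=\varepsilon^2V\exp\sum_jm_jG(\cdot,p_j),\qquad8N_j^2\delta_j^{2N_j}=\lim_{z\to x_j}|z-x_j|^{2N_j+2}e^\varphi W_0.$$
In a chart containing a single site, $\delta_j\asymp\varepsilon^{1/N_j}$ and
$$e^\varphi W_0=8N_j^2\delta_j^{2N_j}|z|^{-2N_j-2}e^{O(|z|)}.\tag{12}$$
In the chart of a split source,
$$e^\varphi W_0=\frac{8\tau^2\varepsilon^2|z|^2e^{O(|z|+d)}}{|z-x_+|^4|z-x_-|^4}\le\frac{C\varepsilon^2|z|^2}{(|z|+d)^4}\sum_\pm\frac1{|z-x_\pm|^4},\qquad\delta_\pm=\frac{(1+o(1))\,\tau\varepsilon s_\pm}{d(s_++s_-)^2}.\tag{13}$$

Let $L=\varepsilon^{-\eta}$, with $\eta>0$ so small that all $L\delta_j$ and $L\delta_\pm/d$ are $O(\varepsilon^\theta)$. Near $p_j$ write $y=(z-x_j)/\delta_j$. Put
$$D_j=\{|y|<L\},\qquad D=\bigcup_jD_j,\qquad U_j=U_{1,b_j},\qquad f_j=1_{D_j}e^{-\varphi}\delta_j^{-2}U_j(y),\qquad f_0=\sum_jf_j.$$
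We regard the functions $T(y)$ of the site $p_j$ as functions $T^j$ on $\Sigma$, supported in $D_j$. We write $c\cdot T=\sum_jc_j\cdot T^j$.

For bounded $\psi$, let $\psi_j$ be $1_{D_j}\psi$ as a function of $y$. By (5), the oscillation of $\mathcal R$ on $D_j\times D_j$ is $O(\varepsilon^\theta)$. The same holds for $G$ on $D_i\times D_j$ when $i\ne j$. Hence there are constants $g_{ji}=O(|\log\varepsilon|)$ such that
$$\mathcal G(f_0\psi)=\Gamma(U_j\psi_j)(y)+\sum_ig_{ji}\int U_i\psi_i+O(\varepsilon^\theta\|\psi\|_\infty)\quad\text{on }D_j.\tag{14}$$

The tail $1_{\{|y|>L\}}U_j$ has mass $O(L^{-2N_j})$, and its potential is $O(L^{-2N_j}|\log\varepsilon|)$ throughout the chart. Also $\Gamma U_j+4N_j\log|y|=O(L^{-N_j})$ for $|y|\ge L$. So (5) gives, on all of $\Sigma$,
$$\mathcal Gf_j=m_jG(\cdot,p_j)+1_{D_j}\big(\Gamma U_j+4N_j\log|y|\big)+O(\varepsilon^\theta).$$
Let $W=\varepsilon^2Ve^{\mathcal Gf_0}$. By (8) and the definition of $\delta_j$,
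$$W=(1+O(\varepsilon^\theta))f_0\ \text{ on }D,\qquad W=(1+O(\varepsilon^\theta))W_0\ \text{ off }D.\tag{15}$$

By (12) and (13), $\int_{\Sigma\setminus D}W_0=O(\varepsilon^\theta)$, so $\|W-f_0\|_1=O(\varepsilon^\theta)$. For some $p>1$, the $L^p$ norms of $W$ and $f_0$ are at most $\varepsilon^{-C}$. Therefore, for some $p_1>1$,
$$\|W-f_0\|_{p_1}=O(\varepsilon^\theta),\qquad\sup_x\int_\Sigma G(x,\cdot)^2|f_0|\le C|\log\varepsilon|^2.\tag{16}$$
The first bound follows by interpolation. For the second, split the integral at distance $\varepsilon^{C'}$ from $x$, with $C'$ large, and use Hölder's inequality on the inner part.

**Proposition 8.** For small $\varepsilon$ there are $\psi\in C(\Sigma)$ and $c$, with $\|\psi\|_\infty+|c|=O(\varepsilon^\theta)$, such that $f=We^\psi$ satisfies
$$f=\varepsilon^2Ve^{\mathcal Gf+c\cdot T},\qquad\int_\Sigma(f-f_0)T=0.\tag{17}$$
They are continuous in the parameters, holomorphic in $b$, and real for real $b$. If there is no split source, then $\mathcal Gf\in C(\Sigma)$ and $c$ are $C^1$ in $(\xi,b)$.

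*Proof.* Define
$$\mathcal L(\psi,c)=\Big(\psi-\mathcal G(f_0\psi)-c\cdot T,\ \int_\Sigma f_0\psi T\Big).$$
This operator is Fredholm of index zero. Suppose that $\mathcal L(\psi,c)=(e,e')$, and let $E=\|e\|_\infty+|e'|+\varepsilon^\theta\|\psi\|_\infty$. By (14),
$$\psi_j-\Gamma(U_j\psi_j)=t_j+c_j\cdot T^j+e_j,\qquad t_j=\sum_ig_{ji}\int U_i\psi_i,$$
with $e_j=O(E)$ for $|y|<L$. For $|y|\ge L$, the same equation defines $e_j=O(\|\psi\|_\infty\log|y|)$. Thus $\|e_j\|_*\le CE$.

Lemma 6 first gives $|c_j|+|\int U_j\psi_j|\le CE$ for all $j$. Hence $|t_j|\le C|\log\varepsilon|E$, and then $\|\psi_j\|_*\le C|\log\varepsilon|E$. By (16) and Cauchy–Schwarz, $\|\mathcal G(f_0\psi)\|_\infty\le C|\log\varepsilon|^2E$. The equation gives the same bound for $\|\psi\|_\infty$. Absorbing the last term of $E$, we find that $\mathcal L$ is invertible with $\|\mathcal L^{-1}\|\le C|\log\varepsilon|^2$.

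System (17) holds if
$$(\psi,c)=\mathcal L^{-1}\Big(\mathcal G\mathcal N(\psi),-\int_\Sigma\mathcal N(\psi)T\Big),\qquad\mathcal N(\psi)=f_0(e^\psi-1-\psi)+(W-f_0)e^\psi.$$
By (16), the right side is $O(\varepsilon^\theta)$ at zero. It has Lipschitz constant $O(|\log\varepsilon|^{-1})$ on the ball of radius $|\log\varepsilon|^{-4}$. The contraction principle gives the solution and its bound. The stated continuity, holomorphy and reality follow from the same properties of $f_0,W\in L^{p_1}$ and $T\in C(\Sigma)$.

For the last claim, use the unknown $u=\mathcal Gf_0+\psi-c\cdot T$. The system becomes
$$u=\mathcal G(\varepsilon^2Ve^{u+c\cdot T}),\qquad\int_\Sigma\varepsilon^2Ve^{u+c\cdot T}\,T=\int_\Sigma f_0T.$$
The last integral depends only on $b$, and $T$ is $C^1$ in $\xi$. So the system is $C^1$ in $(u,c,\xi,b)$. Its linearization in $(u,c)$ is invertible by the contraction estimate, and the implicit function theorem applies. ∎

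From now on $f$ is this solution. It satisfies (15) in place of $W$, so it concentrates as described in Theorem 1. By Lemma 4 and compactness, in each chart
$$H-H_0\to0\ \text{ in }C^1(B_{r/2}),\qquad\text{and in }C^2(B_{r/2})\text{ if }\beta=0.\tag{18}$$
It remains to choose real parameters for which $c=0$. Then $u=\mathcal Gf$ solves (1) with $\lambda=\int_\Sigma f$.

## 5. The reduced equations

### Sources of types I–III

The bound $O(\varepsilon^\theta)$ in Proposition 8 is too weak to determine the multiplier $c_q$. We improve it locally by readjusting the bubble at $q$.

**Lemma 9.** Let $q\in S$ have type I, II or III, with width $\delta$. Uniformly for complex $b$ near $b_*$,
$$c_q=-\ell_q\big(M^{-1}\nabla I(b_q)+o(1)\big),$$
where $M$ is evaluated at $(1,b_q)$ and, for the three types respectively,
$$\ell_q=\omega\delta^2|\log\delta|,\qquad\ell_q=\kappa\delta,\qquad\ell_q=\tfrac14(\Delta h(0)+\lambda_*)\delta^2.$$

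*Proof.* We drop the index $q$, and note that $N\ge2$. Put
$$\tilde\sigma(y)=\delta^2\sigma(\delta y),\qquad\tilde H(y)=H(\delta y)-H(0),\qquad\Omega=\{|y|<r/(2\delta)\}.$$

*Step 1: readjusting the bubble.* By (12) and (15), $\tilde\sigma=U_{1,b}\,e^{O(\varepsilon^\theta+\delta|y|)}$ for $|y|<r/\delta$. Hence $\Gamma(\tilde\sigma-U_{1,b})=O(\varepsilon^\theta\log(2+|y|))$. By (17) there is a constant $\mu$ such that
$$\tilde\sigma=8N^2\mu^2|y|^{2\alpha}\exp(\Gamma\tilde\sigma+\tilde H+c\cdot T)\quad\text{on }\Omega.$$
Comparing with (8) at $|y|=1$, we can take $\mu=1+O(\varepsilon^\theta)$.

By (17), $\int\tilde\sigma T=\int U_{1,b}T$. Since $M$ is invertible, there is $b'=b+O(\varepsilon^\theta)$ such that $U:=U_{\mu,b'}$ satisfies $\int(\tilde\sigma-U)T=0$. Define
$$\phi=1_\Omega\big(\Gamma(\tilde\sigma-U)+\tilde H+c\cdot T\big),\qquad F=\tilde\sigma-U-U\phi.$$
On $\Omega$ we have $\tilde\sigma=Ue^\phi$ and $|\phi|\le C(\varepsilon^\theta+\delta|y|)\le C$. Thus $|F|\le C|U||\phi|^2$ on $\Omega$, while $|F|\le C|U|$ off $\Omega$.

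*Step 2: the local estimate.* We have $\int U\phi T=-\int FT$ and
$$\phi-\Gamma(U\phi)=c\cdot T+e,\qquad e=1_\Omega\tilde H+\Gamma F-1_{\Omega^c}\Gamma(\tilde\sigma-U).$$
The last term of $e$ has norm $O(\delta^N|\log\delta|)=o(\delta)$. By the Minkowski and Cauchy–Schwarz inequalities,
$$\|\Gamma F\|_*+\int|F|\le C\int|F|\log(2+|y|)\le o(1)\|\phi\|_*+O(\delta^{2N}|\log\delta|).$$
Lemma 6, with $t=0$, now gives $\|\phi\|_*\le C\|1_\Omega\tilde H\|_*+o(\delta)$.

By (9), $\int UZ\,\Gamma F=\int ZF=O(\|\phi\|_*^2+\delta^{2N})$. The last term of $e$ contributes $O(\delta^{3N}|\log\delta|)$ to $\int UZe$. So the first identity of Lemma 6 yields, at $(\mu,b')$,
$$Mc=-\int_\Omega\tilde H\,\nabla_bU+O(\|1_\Omega\tilde H\|_*^2)+o(\delta^2).\tag{19}$$
Since $|\tilde H|\le C\delta|y|$, the errors in (19) are always $O(\delta^2)$.

*Step 3: the leading term.* Since $\int\tilde\sigma=8\pi N+O(\varepsilon^\theta)$, we have $w(\delta s)=2\omega|\log\delta|+O(1+|\log s|)$. Integrating (4) along rays gives
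$$\tilde H=\delta A\cdot y+\kappa\delta|y_2|+\omega\delta^2|\log\delta|\,|y|^2+O\big(\delta^2|y|^2(1+|\log|y||)\big).$$
Both $\Omega$ and $\nabla_bU$ are invariant under rotation of $y$ by $2\pi/N$. Hence the term $A\cdot y$ contributes nothing to the integral in (19). As $\nabla_bU=O(|y|^{-3N-2})$ at infinity, the lemma follows for types I and II.

For type III, (18) and our choice of chart give $A=o(1)$. Then $\|1_\Omega\tilde H\|_*=o(\delta)$, so the errors in (19) are $o(\delta^2)$. By (18) and dominated convergence,
$$\delta^{-2}\int_\Omega\tilde H\,\nabla_bU=\frac12\int D^2H_0(0)[y,y]\,\nabla_bU_{1,b}+o(1).$$
The trace-free part of the Hessian contributes zero, by the same rotation and $N\ge3$. Finally, $\Delta v=e^\varphi\int_\Sigma f$ gives $\Delta H_0(0)=\Delta h(0)+\lambda_*$. ∎

From here on $b$ is real, and we use (6) with $\Psi=c\cdot T$.

### Regular points

In the chart at $\xi_i$, let $P_{i,a}=P(\chi e_a)$ for $1\le a\le n$. The mass of $\sigma$ concentrates at 0, where $\chi e_a$ is constant. So (6), (18) and (10) give
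$$P_{i,a}=-8\pi\partial_aH_0(0)+o(1)=-\frac{4\pi}{\varrho(\xi_i)}\partial_{\xi_{i,a}}\mathcal F+o(1).\tag{20}$$
For $\alpha=0$ we have $\int U\partial_aT_{a'}=M_{aa'}$. Hence the definition of $P$ and (15) give
$$P_i=\delta_i^{-1}(M+o(1))\,c_i.\tag{21}$$
In particular, $P_i=0$ implies $c_i=0$.

### Split sources

**Lemma 10.** At a split source, $P(\chi)=\hat P=0$ implies $c_+=c_-=0$. Moreover,
$$\Big(d\,P(\chi),\ \frac{\hat P}{|\log\varepsilon|}\Big)\longrightarrow\Big(16\pi\Big(\frac1{s_-}-\frac1{s_+}\Big),\ \frac{32\pi\omega}3\Big(\frac2{s_+s_-(s_++s_-)}-1\Big)\Big)$$
uniformly. The limit has the unique zero $s_+=s_-=1$, and this zero is nondegenerate.

*Proof.* If $P(\chi)=\hat P=0$, then $P(\chi/z)=0$. As in (21), with $M>0$ now a scalar,
$$P(\chi)=\sum_\pm(M+o(1))\frac{c_\pm}{\delta_\pm},\qquad d\,P(\chi/z)=\sum_\pm\pm\frac{M+o(1)}{s_\pm}\,\frac{c_\pm}{\delta_\pm}.$$
This linear system for $c_\pm/\delta_\pm$ is invertible, which proves the first claim.

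By Lemma 5, it remains to evaluate $Y$ and $\Theta$. From (13), (15), $\varepsilon\asymp d\delta_\pm$ and $|z_2|\le|z-x_\pm|$, we obtain
$$\int_{B_r\setminus D}\sigma\Big(1+\frac d{|z|}\Big)\le\frac C{L^2},\qquad\int_{B_r\setminus D}\sigma\frac{|z_2|}{|z|^2}\le\frac{C\varepsilon}{d^3L}\le\frac{C|\log\varepsilon|}L.$$
Also $|w(|z|)|\le C|\log\varepsilon|(1+d/|z|)$. So the region outside $D$ contributes $o(1)$ to both $d\,Y$ and $\Theta$.

Each of the extended discs $D_\pm$ carries mass $8\pi+O(\varepsilon^\theta)$. On them,
$$z=x_\pm(1+o(1)),\qquad w(|z|)=(4\beta-2\gamma)\log\frac1d+O(1)=\Big(\frac{2\omega}3+o(1)\Big)|\log\varepsilon|.$$
Hence $d\,Y\to8\pi(1/s_+-1/s_-)$. Using $\int8|y_2|(1+|y|^2)^{-2}dy=8\pi$, we also get
$$\Theta=8\pi\kappa\sum_\pm\frac{\delta_\pm}{x_\pm^2}-\frac{32\pi\omega}3|\log\varepsilon|+o(|\log\varepsilon|).$$
By (11) and (13), the first term equals $\frac{64\pi\omega}3\,\frac{(1+o(1))|\log\varepsilon|}{s_+s_-(s_++s_-)}$. This gives the stated limit.

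Its only zero is $(1,1)$. There the gradients of its two components are nonzero multiples of $(1,-1)$ and $(1,1)$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Theorem 1 without split sources.** By Lemma 9 and Cauchy's estimates, the holomorphic map $b\mapsto(-c_q/\ell_q)_q$ converges in $C^1$ near $b_*$ to $(M^{-1}\nabla I(b_q))_q$, uniformly in $\xi$. By Lemma 7, it has a unique real zero $b(\xi)=b_*+o(1)$ near $b_*$, and this zero is nondegenerate. By Proposition 8 and the implicit function theorem, $b(\xi)$ is $C^1$.

Take $b=b(\xi)$. Only the multipliers $c_i$ at the regular points remain, so we are done if $k=l=0$. Otherwise consider the $C^1$ function
$$J(\xi)=\int_\Sigma f\Big(\log\frac f{\varepsilon^2V}-1-\frac12\mathcal Gf\Big).$$
At each regular point, $\int_\Sigma fT^i=\int_\Sigma f_0T^i=0$ by oddness. So (17) gives
$$\partial_\xi J=\sum_ic_i\cdot\int_\Sigma T^i\,\partial_\xi f=-\sum_ic_i\cdot\int_\Sigma f\,\partial_\xi T^i.$$
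Moving $\xi_i$ translates $T^i$, and $\partial_\xi\log\delta_j=O(1)$ for all $j$. Consequently
$$\partial_{\xi_{i,a}}J=\frac{\varrho(\xi_i)}{8\pi}P_{i,a}+O(|c|).$$
By (21), $|c|\le C\varepsilon\sum_i|P_i|$. It follows that $c=0$ at every critical point of $J$.

By (20), $\nabla(-2J)\to\nabla\mathcal F$ uniformly on $\mathcal U$. After subtracting a constant on each component of $\mathcal U$, we have $-2J\to\mathcal F$ in $C^1(\mathcal U)$. Since $K$ is $C^1$-stable, every neighbourhood of $K$ contains a critical point of $J$ for small $\varepsilon$. This provides $\xi^\varepsilon$ with $c=0$ and $\operatorname{dist}(\xi^\varepsilon,K)\to0$.

**Theorem 1 with split sources.** Consider the continuous map of $(\xi,b,s)$ with components
$$-\frac{\varrho(\xi_i)}{4\pi}P_i,\qquad-\frac{c_q}{\ell_q},\qquad\Big(d\,P(\chi),\frac{\hat P}{|\log\varepsilon|}\Big),$$
taken over the regular points, the sources of types I–III, and the split sources respectively.

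By (20) and Lemmas 7, 9 and 10, it converges uniformly to a product map. One factor is $\nabla\mathcal F(\xi)$, and each other factor has a nondegenerate zero at $b_q=b_*$ or at $s_\pm=1$. The limit therefore has nonzero degree on arbitrarily small neighbourhoods of $K\times\{b_*\}\times\{(1,\dots,1)\}$. For small $\varepsilon$, our map has a zero in each such neighbourhood. At this zero $c=0$, by (21) and Lemma 10.

In both cases, the convergence of $f_\varepsilon$ and the description of the blow-up follow from (11)–(13) and (15). ∎

**Corollary 3.** (a) If $\beta>0$, every source is either admissible or is a boundary source with $\alpha=1$ and $\kappa<0$. In the first case, apply Theorem 1 with $S=\{q\}$ and $k=l=0$. In the second case, Theorem 2 bounds the mass within distance $s$ of $q$ by $C/|\log s|$ for small $s$, which excludes an atom at $q$.

(b) Take $S=Q$. Near each source, $V_S\asymp|z|^{-2\alpha-4}$. So $\log V_S$ is bounded below and tends to $+\infty$ at $Q$. By [1, Appendix A], the function $\mathcal F^1_{k,l}$ for the constant potential 1 tends to $+\infty$ when two points collide or an interior point approaches $\partial\Sigma$. Hence $\mathcal F$ has compact sublevel sets. Its set of global minima is nonempty and compact, and is therefore $C^1$-stable. Theorem 1 applies. ∎
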